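# How many assets does a coherent risk measure need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacka and Berkaoui proposed that coherent risk measures and markets with proportional transaction costs are essentially equivalent, using countably many assets. We study what finitely many assets can do.

Expected Shortfall is exactly the superhedging price in a three-asset market. A spectral risk measure with $k$ tail levels can be made time-consistent with $k+1$ assets and no fewer. With infinitely many levels no finite market suffices, and we give two-sided bounds with universal constants for the best approximation by $d$ assets.

We also classify all law-invariant, time-consistent coherent risk measures on $d$ assets. This extends the coherent Kupper–Schachermayer theorem to every dimension. Finally, if finitely many assets can be liquidated without friction at maturity, only the mean and the essential supremum survive.

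## 1. Introduction

### 1.1 Known results

Delbaen [D] showed that a coherent risk measure is time-consistent exactly when its set of test measures is m-stable. Among law-invariant coherent risk measures, only the mean and the essential supremum qualify. This follows from Kupper and Schachermayer [KS]; see also Shapiro [Sh], and Beiglböck, Pesenti and Sylvestre [BPS] for a recent two-period version.

Jacka and Berkaoui [JB] restored time consistency by holding reserves in several assets. They showed that countably many assets suffice when $L^1$ is separable, and gave a criterion for a *given* finite family to suffice. The sequels with Armstrong [JAB1, JAB2] develop that criterion, and [JAB1] names the choice of a parsimonious family as the question of interest. Feinstein and Rudloff [FR1, FR2] developed the parallel theory of multiportfolio time consistency.

In stochastic programming, the Rockafellar–Uryasev formula [RU] gives recursions with one extra variable per Expected Shortfall level (Guigues and Römisch [GR]). See [BG, CL] for other state augmentations. These are upper bounds. To my knowledge, neither matching lower bounds nor a multi-asset version of [KS] was known.

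### 1.2 Setting

Random variables $X\in L^\infty(\Omega,\mathcal F,P)$ are liabilities. A *density* is a random variable $\xi\ge0$ with $E\xi=1$. It is *dominated* by a functional $\rho$ if $E[\xi X]\le\rho(X)$ for all $X$. Coherent risk measures are assumed to have the Fatou property, so each is a supremum over its dominated densities.

A σ-field $\mathcal G\subset\mathcal F$ represents an intermediate date. Except on binomial trees, we assume:

> $\mathcal G$ is atomless, and some random variable $U$, uniform on $(0,1)$, is independent of $\mathcal G$.

This holds at every intermediate date of a Brownian filtration. We fix a $\mathcal G$-measurable fair sign $\varepsilon\in\{-1,1\}$.

**Definition.** A *$d$-asset system* is a convex cone $\mathcal D\subset L^1(\mathbb R^d)$ whose elements have first (cash) coordinate $Z^1\ge0$, and which contains a *normalised* element, meaning $EZ^1=1$. Its price is
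$$\pi(X)=\sup\{E[Z^1X]: Z\in\mathcal D,\ EZ^1=1\}.$$
The cone is *stable at $\mathcal G$* if, for all $Z,Z_1,\dots,Z_n\in\mathcal D$ and $a_1,\dots,a_n\in L^\infty_+(\mathcal G)$,
$$E\Big[\sum_j a_jZ_j\,\Big|\,\mathcal G\Big]=E[Z\mid\mathcal G]\quad\Longrightarrow\quad\sum_j a_jZ_j\in\mathcal D. \tag{1}$$

The definition covers both models in question.

*Time-consistent reserving.* Let the cone $\mathcal B\subset L^\infty(\mathbb R^d)$ of acceptable positions be the weak\* closure of $\mathcal B'+\mathcal B''$. Here $\mathcal B'$ is a convex cone of $\mathcal G$-measurable positions, $\mathcal B''$ is a convex cone closed under multiplication by $L^\infty_+(\mathcal G)$, and both contain $0$. This includes the weakly and strongly decomposable cones of [JB] and the conditionally coherent, multiportfolio time-consistent risk measures of [FR1].

The polar $\mathcal D$ of $\mathcal B$ satisfies (1). Indeed, put $W=\sum a_jZ_j$. Then $E[W\cdot Y]=E[Z\cdot Y]\le0$ for $Y\in\mathcal B'$, and $E[W\cdot Y]=\sum E[Z_j\cdot a_jY]\le0$ for $Y\in\mathcal B''$. By the bipolar theorem, $\pi(X)$ is the least cash reserve that makes $X$ acceptable. The pasting condition of [JB] uses only disjointly supported weights $a_j$; we do not rely on the equivalence theorems stated there.

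*Markets with proportional transaction costs* [Ka, Sc]. A market is an adapted family of closed convex cones $K_t^*\subset\mathbb R^d_+$, dual to the solvency cones. It is a *bid–ask market* if these cones are defined by inequalities $z^j\le\kappa^{ij}_tz^i$, one for each available exchange. We allow some exchanges to be unavailable.

The consistent price systems are the $Z$ with $Z(t):=E[Z\mid\mathcal F_t]\in K_t^*$ for all $t$. They are clearly stable at every $\mathcal F_t$. We call $\pi$ the superhedging price, as is justified by the superhedging theorem (on a finite tree, by conic duality).

### 1.3 Results

Let $\mathrm{ES}_p(X)=\min_q\{q+E(X-q)^+/p\}$ for $0<p\le1$, and let $\mathrm{ES}_0=\operatorname{ess\,sup}$. The *spectral* risk measures are
$$\rho_\mu=\int_{[0,1]}\mathrm{ES}_p\,\mu(dp),$$
with $\mu$ a probability measure. They are exactly the comonotone law-invariant coherent risk measures [Ku]. Let $k(\mu)\in\{0,1,\dots,\infty\}$ be the number of points of $\operatorname{supp}\mu$ in $[0,1)$. The essential supremum needs only one asset, with $\mathcal D=L^1_+$.

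**Theorem 1 (exact number of assets).** *Let $\mu\ne\delta_0$ and $k=k(\mu)$.*

*(a) A $d$-asset system that is stable at $\mathcal G$ and has price $\rho_\mu$ exists if and only if $d\ge k+1$. It can then be chosen stable at every σ-field.*

*(b) Let $k<\infty$. On the filtration of a one-dimensional Brownian motion, and on every fair binomial tree, $\rho_\mu$ is the superhedging price in an arbitrage-free bid–ask market with $k+2$ assets.*

*(c) Let $k<\infty$. On all sufficiently long fair binomial trees, no market with fewer than $k+2$ assets has superhedging price $\rho_\mu$.*

Thus Expected Shortfall is a three-asset market. The Wang, Gini and exponential spectral risk measures are not the price of any finite market on a Brownian filtration, however its prices and costs depend on time and chance.

For approximation, put $\|\rho-\pi\|=\sup_{0\le X\le1}|\rho(X)-\pi(X)|$. Let $e_d(\mu)$ be the infimum of $\|\rho_\mu-\pi\|$ over all $d$-asset systems stable at $\mathcal G$, and let
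$$b_m(\mu)=\inf\{\|\rho_\mu-\rho_\nu\|: k(\nu)\le m\}.$$

**Theorem 2 (optimal approximation).** *For every $\mu$ and every $d\ge1$,*
$$\tfrac1{32}\,b_{200d}(\mu)\le e_d(\mu)\le b_{d-1}(\mu).$$
*If the distortion function of $\mu$ (see §2) is $C^2$ on $[0,1]$ and not linear, then $e_d(\mu)\asymp d^{-2}$. Moreover, every law-invariant coherent risk measure is a limit, in this norm, of prices of stable systems with finitely many assets.*

So, up to universal constants, no market approximates a spectral risk measure better than a finite mixture of Expected Shortfalls does.

**Theorem 3 (Kupper–Schachermayer for $d$ assets).** *A nonempty, closed, law-invariant convex cone $\mathcal D\subset L^1(\mathbb R^d)$ is stable at $\mathcal G$ if and only if*
$$\mathcal D=\{Z:\ EZ\in C_0,\ \ Z\in C\text{ a.s.},\ \ Z-EZ\in M\text{ a.s.}\} \tag{2}$$
*for some closed convex cones $C_0\subset C\subset\mathbb R^d$ and some subspace $M\subset\mathbb R^d$. It is then stable at every σ-field.*

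Taking polars, every law-invariant time-consistent cone of acceptable positions is the weak\* closure of
$$C_0^\circ+\{Y\in L^\infty(M^\perp):EY=0\}+L^\infty(C^\circ).$$
Such a risk measure consists of one trade at time zero, fair bets in a fixed subspace of portfolios, and one trade at maturity on fixed terms.

In [JB] the assets have frictionless terminal values $V=(1,v^2,\dots,v^d)\in L^\infty(\mathbb R^d)$. The polar of the acceptable portfolios is then [JB, §7.1]
$$\mathcal D_V=\{\lambda\xi V:\lambda\ge0,\ \xi\text{ dominated by }\rho\}.$$

**Theorem 4 (friction at maturity is necessary).** *Let $\rho$ be law-invariant and coherent. If $\mathcal D_V$ is stable at $\mathcal G$ for some finite $V$, then $\rho$ is the mean or the essential supremum.*

Hence the countable family of numéraires in [JB] cannot be made finite for any other law-invariant coherent risk measure.

The upper bound in Theorem 1(a) recasts the Rockafellar–Uryasev idea. The new results are its realisation by a bid–ask market, the lower bounds, and Theorems 3 and 4. The number $k+1$ also occurs as the elicitation complexity of these risk measures [FK].

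## 2. The markets

We use standard facts about distortions [FS, Chapter 4]. Put $h(0)=0$ and $h(u)=\int\min(u/p,1)\,\mu(dp)$ for $u>0$. The map $\mu\mapsto h$ is a bijection onto the concave nondecreasing functions on $[0,1]$ with $h(0)=0$ and $h(1)=1$. Moreover
$$\rho_\mu(X)=\int_0^\infty h(P(X>x))\,dx\qquad(X\ge0). \tag{3}$$
A density $\xi$ is dominated by $\rho_\mu$ exactly when $E[\xi1_A]\le h(P(A))$ for all events $A$. The supremum of $E[\xi X]$ over these densities is $\rho_\mu(X)$, also on finite spaces.

Let $h^*(c)=\sup_u(h(u)-cu)$. We have $E(\xi-c)^+=\max_A\{E[\xi1_A]-cP(A)\}$ and, for $u>0$, $h(u)=\inf_{c\ge0}\{h^*(c)+cu\}$. So domination is equivalent to
$$E(\xi-c)^+\le h^*(c)\quad\text{for all }c\ge0. \tag{4}$$

Let $1\le k<\infty$ and $\mu\neq\delta_0$. Then $h$ is piecewise linear with slopes $c_0<\dots<c_k$, where $c_k=\infty$ stands for a jump at $0$. Constraints involving $c_k=\infty$ are omitted below.

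The function $h^*$ equals $1-c$ on $[0,c_0]$, is affine between consecutive slopes, and is constant beyond the last finite slope. The left side of (4) is convex and nonincreasing in $c$, and equals $1$ at $c=0$. It therefore suffices to check (4) at the finite slopes. With $m_i=1-h^*(c_i)$, a density is dominated exactly when
$$c_0\le\xi\le c_k,\qquad E\min(\xi,c_i)\ge m_i\quad(1\le i<k). \tag{5}$$
For these $i$ we have $0<m_i\le\min(1,c_i)$.

**Existence in Theorem 1(a).** Let $\mathcal D$ consist of the nonnegative integrable vectors $(\xi,\theta,\lambda_1,\dots,\lambda_{k-1})$ such that $\theta$ is constant and
$$E\xi=E\theta,\qquad E\lambda_i=m_iE\theta, \tag{6}$$
$$c_0\theta\le\xi\le c_k\theta,\qquad\lambda_i\le\xi,\qquad\lambda_i\le c_i\theta. \tag{7}$$
The cash coordinate of a normalised element satisfies (5). Conversely, given (5), take $\theta=1$ and let $\lambda_i$ be $\min(\xi,c_i)$ scaled down to have mean $m_i$. So the price is $\rho_\mu$.

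This cone has $k+1$ coordinates and the form (2), so it is stable at every σ-field by the first paragraph of §5. For $k=0$, take the cone of nonnegative constants. For larger $d$, add zero coordinates.

**Proof of Theorem 1(b).** Let $S(t)=\exp(W_t-t/2)$ for a Brownian motion $W$. On the binomial tree, let $S$ be multiplied by $1\pm\frac12$ at each step. The assets are cash, a bond $B$, assets $L_1,\dots,L_{k-1}$, and a stock. The available exchanges are these:

- At all times, the stock trades against $B$ without cost, at price $S(t)$.
- At time $0$, cash trades against $B$ at par, and $L_i$ trades against $B$ at price $m_i$.
- At maturity, one unit of cash buys $c_0$ units of $B$, and $c_k$ units of $B$ buy one unit of cash. One unit of $L_i$ can be bought for one unit of cash or for $c_i$ units of $B$.

A consistent price system is a nonnegative martingale $(\xi,\theta,\lambda_1,\dots,\lambda_{k-1},\theta S)$ whose terminal value satisfies (6) and (7). Since $\theta$, $S$ and $\theta S$ are martingales, $\theta$ is orthogonal to $S$. By martingale representation, $\theta$ is constant. Hence the price is $\rho_\mu$.

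The choice $\xi=\theta=1$, $\lambda_i=m_i$ gives a strictly positive consistent price system, so there is no arbitrage. For $k=0$, use only cash and the stock. ∎

**The hedge.** The price is attained by an explicit strategy. Choose quantiles $q_1\le\dots\le q_k$ of $X$ such that $P(X>x)$ lies in the piece of $h$ with slope $c_i$ whenever $q_i<x<q_{i+1}$. Here $q_0=-\infty$ and $q_{k+1}=\infty$. If $c_k=\infty$, take $q_k=\operatorname{ess\,sup}X$ and $\infty\cdot0=0$. For $1\le i<k$, put $\ell_i=\min((X-q_i)^+,q_{i+1}-q_i)$.

Hold $q_k$ in cash and sell short $q_{i+1}-q_i$ units of $L_i$. Trade the stock to replicate
$$\Phi=c_k(X-q_k)^++\sum_i c_i\ell_i-c_0(q_1-X)^+$$
units of $B$. At maturity, buy back $\ell_i$ units of $L_i$ with $B$ and the rest with cash. Then close the position in $B$. The cash that remains is exactly $X$. By (3), the initial cost $q_k-\sum m_i(q_{i+1}-q_i)+E\Phi$ equals $\rho_\mu(X)$.

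## 3. The lower bounds in Theorem 1

### 3.1 A rank bound

The first lemma lets us avoid any assumption of closedness or attainment.

**Lemma 5.** *Let $\pi$ be the price of a system $\mathcal D$. Let $\xi$ be a density with $E[\xi X]\le\pi(X)+e$ for all $0\le X\le1$. Then for every $e'>e$ there is a normalised $Z\in\mathcal D$ with*
$$E(\xi-Z^1)^+=\tfrac12\|\xi-Z^1\|_1<e'.$$

*Proof.* Let $r$ be the $L^1$-distance from $\xi$ to the convex set of cash coordinates of normalised elements. By Hahn–Banach, some $Y$ with $|Y|\le1$ satisfies $E[\xi Y]-\pi(Y)\ge r$. Taking $X=(1+Y)/2$ gives $r\le2e$. ∎

The next bound needs no law invariance. It is in the spirit of Yannakakis's bounds for extended formulations [Y].

**Lemma 6.** *Let $\pi$ be the price of a $d$-asset system stable at $\mathcal G$. Let finitely many densities $\xi_j$ dominated by $\pi$ and claims $X_l$ satisfy $E[\xi_jX_l]=\pi(X_l)$ for all $j,l$. Then the matrix $G_{jl}=E[\xi_jX_l\mid\mathcal G]$ has rank at most $d$ almost surely.*

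*Proof.* It suffices to treat $N=d+1$ rows. Fix $\eta>0$. By Lemma 5, choose normalised $Z_j\in\mathcal D$ with $\|Z_j^1-\xi_j\|_1\le\eta$. Choose a $\mathcal G$-measurable unit vector $c\in\mathbb R^N$ with $\sum_jc_jE[Z_j\mid\mathcal G]=0$.

For any $\mathcal G$-measurable sign $\tau$, the vector
$$W=\frac1N\sum_j(1+\tau c_j)Z_j$$
has the same conditional expectation as $\frac1N\sum_j Z_j$. So it is a normalised element of $\mathcal D$, and
$$\pi(X_l)\ge E[W^1X_l]\ge\pi(X_l)+\frac1NE\big[\tau(c^\top G)_l\big]-2\eta\|X_l\|_\infty.$$
For each $l$, take $\tau$ to be the sign of $(c^\top G)_l$. Summing over $l$ gives
$$E\min_{|u|=1}\sum_l|(u^\top G)_l|\le2N\eta\sum_l\|X_l\|_\infty.$$
Let $\eta\to0$. The rows of $G$ are almost surely linearly dependent. ∎

### 3.2 Test densities

For an interval $I$ with endpoints $a<b$ in $[0,1]$, put
$$\Delta_I=h(b)-h(a),\qquad\gamma_I=h\Big(\frac{a+b}2\Big)-\frac{h(a)+h(b)}2\ge0.$$
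Fix a finite partition of $[0,1]$ into intervals. For numbers $t_I$ with $|t_I|\le2\gamma_I$, define
$$\xi_t=\sum_I\frac{\Delta_I+\varepsilon t_I}{|I|}\,1_{\{U\in I\}}.$$

**Lemma 7.** *Each $\xi_t$ is a density dominated by $\rho_\mu$. If $X=\sum_Ix_I1_{\{U\in I\}}$ and the $x_I$ are nonincreasing from left to right, then*
$$E[\xi_tX\mid\mathcal G]=\rho_\mu(X)+\varepsilon\sum_It_Ix_I. \tag{8}$$

*Proof.* For the first claim, convexity reduces us to the case $t_I=\pm2\gamma_I$ for all $I$. Let $g$ interpolate $h$ linearly at the endpoints and midpoints of the intervals. Then $g$ is concave and nondecreasing, $g\le h$, and $\xi_t$ has the law of $g'(U)$. So $\xi_t$ is a density and $E[\xi_t1_A]\le g(P(A))\le h(P(A))$.

By (3), $\rho_\mu(X)=\sum_I\Delta_Ix_I$. Independence of $U$ and $\mathcal G$ now gives (8). ∎

### 3.3 Necessity in Theorem 1(a)

Take any finite number $n\le k$ of points of $\operatorname{supp}\mu\cap[0,1)$. Since $\mu\neq\delta_0$, the function $h$ is strictly increasing on some interval $(0,b)$. So there are disjoint intervals $I_1,\dots,I_n,J$ with dyadic endpoints such that:

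- $\Delta_J>0$, and the closure of $J$ avoids the chosen points;
- $I_i$ contains the $i$th point in its interior, or as its left endpoint if that point is $0$.

Then $\gamma_{I_i}>0$. Complete these intervals to a partition.

Let $\xi_0$ be the test density with $t=0$. Let $\xi_i$ have $t_{I_i}=2\gamma_{I_i}$ and all other $t_I=0$. Let $X_0$ be as in Lemma 7, with strictly decreasing values. For small $\eta>0$, the claims $X_0+\eta1_{\{U\in I\}}$ also have decreasing values. By (8), Lemma 6 applies to these claims and $X_0$.

Subtract the column of $X_0$ from the other columns and divide by $\eta$. Row $j$ of the columns for $I_1,\dots,I_n,J$ becomes
$$\big(\Delta_{I_1}+2\varepsilon\gamma_{I_1}\delta_{1j},\ \dots,\ \Delta_{I_n}+2\varepsilon\gamma_{I_n}\delta_{nj},\ \Delta_J\big),\qquad j=0,\dots,n. \tag{9}$$
Subtracting row $0$ from the other rows shows that the rank is $n+1$. Hence $d\ge n+1$. ∎

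### 3.4 Proof of Theorem 1(c)

Take $n=k$ above, so that $h$ is affine on $J$. Let $\varepsilon$ be the first coin. The partition is dyadic, so on a long enough tree the remaining coins generate events with the same probabilities as the events $\{U\in I\}$. We keep the same notation for them.

Add the claim $X_0+\eta\varepsilon1_{\{U\in J\}}$. Since $h$ is affine on $J$, its risk is $\rho_\mu(X_0)$. This is also its expectation under every $\xi_j$.

Suppose a $d$-asset market has price $\rho_\mu$. We claim that the matrix $E[1_{\{\varepsilon=\sigma\}}\xi_jX_l]$, with rows indexed by $(j,\sigma)$ for $\sigma=\pm1$, has rank at most $d$. Choose $Z_j$ as in Lemma 6. Given any $d+1$ rows, choose a deterministic unit vector $(c_{j,\sigma})$ supported on them with
$$\sum_{j,\sigma} c_{j,\sigma}E[1_{\{\varepsilon=\sigma\}}Z_j]=0.$$
For $\tau=\pm1$, put $W=\frac1{k+1}\sum_j(1+\tau c_{j,\varepsilon})Z_j$. Then $W(0)$ is the average of the $Z_j(0)$. For $t\ge1$, $W(t)$ is a nonnegative combination of the $Z_j(t)$. So $W$ is a normalised consistent price system, and the estimate in Lemma 6 proves the claim.

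After the same column operations, row $(j,\sigma)$ is proportional to the vector (9) with $\varepsilon=\sigma$, extended by the entry $\sigma\Delta_J$. Differences of rows with the same $\sigma$ span the first $k$ coordinate directions. The rows $(0,1)$ and $(0,-1)$ are independent in the last two coordinates. So $d\ge k+2$. ∎

## 4. Proof of Theorem 2

We need a quantitative substitute for linear dependence. Write $\operatorname{Av}$ for the uniform average over $\Sigma=\{-1,1\}^m$.

**Lemma 8.** *Let $y:\Sigma\to\mathbb R^n$ be any map, with $m\ge50(n+1)$. For $q\in\Sigma$, let*
$$v(q)=\max\Big\{\sum_sa_s\langle s,q\rangle:\ a_s\ge0,\ \sum_sa_s=1,\ \sum_sa_sy(s)=\operatorname{Av}y\Big\}.$$
*Then $\operatorname{Av}v\ge m/8$.*

*Proof.* Let $H$ be the space of functions on $\Sigma$ spanned by $1$ and the coordinates of $y$. Its dimension $r$ is at most $m/50$. By linear programming duality, for each $q$ there is $f_q\in H$ with
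$$f_q\ge\langle\cdot,q\rangle,\qquad\operatorname{Av}f_q=v(q).$$
In particular $v(q)\ge0$ and $f_q\ge-m$. Also
$$\operatorname{Av}f_q^+\le v(q)+\operatorname{Av}\langle\cdot,q\rangle^-\le v(q)+\sqrt m/2.$$

Suppose $\operatorname{Av}v<m/8$. By Markov's inequality, for at least half of the $q$ the function $f_q$ lies in
$$K=\{f\in H:\ f\ge-m,\ \operatorname{Av}f^+\le m/4+\sqrt m/2\}.$$
This is a compact convex set with nonempty interior in $H$.

We use a volume argument familiar from covering problems [RZ]. If $f_q\in K$, then $f_q+\frac14K$ lies in $\frac54K$ and fills a fraction $5^{-r}$ of its volume. So some $w\in\frac54K$ belongs to $f_q+\frac14K$ for all $q$ in a set $Q\subset\Sigma$ of density at least $5^{-r}/2\ge10^{-r}$.

For $q\in Q$ we have $w\ge\langle\cdot,q\rangle-m/4$. Since $m\ge50$,
$$\operatorname{Av}\max_{q\in Q}\langle\cdot,q\rangle\le\frac m4+\frac54\Big(\frac m4+\frac{\sqrt m}2\Big)<0.66\,m.$$

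On the other hand, $\max_{q\in Q}\langle s,q\rangle=m-2D(s)$, where $D$ is the Hamming distance to $Q$. McDiarmid's inequality [M] says that the set $\{D\le\operatorname{Av}D-t\}$ has density at most $e^{-2t^2/m}$. Taking $t=\operatorname{Av}D$ gives
$$2\operatorname{Av}D\le\sqrt{2mr\ln10}<0.31\,m.$$
So the average above exceeds $0.69\,m$, a contradiction. ∎

**The two-sided bound.** The upper bound follows from Theorem 1(a). For the lower bound, let $m=200d$ and $0<\delta<b_m(\mu)$.

*Step 1: find $m$ curved intervals.* Let $\tilde h$ be $h$ made continuous at $0$. Starting from $0$, choose consecutive intervals on each of which the maximal gap between $\tilde h$ and its chord is exactly $\delta$. Continue for as long as possible.

Suppose this stopped with fewer than $m$ intervals. Interpolate $\tilde h$ at their endpoints and at $1$, and reset the value at $0$ to zero. The result is a distortion within $\delta$ of $h$, with at most $m-1$ interior kinks and possibly a jump at $0$. By (3), this contradicts $\delta<b_m(\mu)$.

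So we obtain intervals $I_1,\dots,I_m$. By concavity, $\gamma_{I_i}\ge\delta/2$.

*Step 2: define the test families.* For $s\in\Sigma$, let $\xi_s$ be the test density with $t_{I_i}=\delta s_i$, and with $t=0$ on the rest of $[0,1]$. For $q\in\Sigma$, put
$$x_i=\frac{m-i+1/2}m,\qquad X_q=\sum_{i=1}^m\Big(x_i+\frac{q_i}{2m}\Big)1_{\{U\in I_i\}}.$$
The values of $X_q$ are nonincreasing and lie in $[0,1]$. By (8),
$$E[\xi_sX_q\mid\mathcal G]=\rho_\mu(X_q)+\varepsilon\delta\langle s,x\rangle+\frac\delta{2m}\langle s,\varepsilon q\rangle. \tag{10}$$

*Step 3: paste.* Let a stable $d$-asset system have error $e=\|\rho_\mu-\pi\|$, and let $e'>e$. By Lemma 5, choose normalised $Z_s\in\mathcal D$ such that $R_s=E[(\xi_s-Z_s^1)^+\mid\mathcal G]$ satisfies $ER_s<e'$. Since $m\ge50(d+3)$, Lemma 8 applies at each $\omega$ to
$$y_\omega(s)=\big(E[Z_s\mid\mathcal G](\omega),\ \langle s,x\rangle,\ R_s(\omega)\big)\in\mathbb R^{d+2}.$$

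Fix $q$, and let $a(\omega)$ attain $v_\omega(\varepsilon q)$. It can be chosen $\mathcal G$-measurably, by taking the first optimal basic solution of the linear programme. By (1), $W=\sum_sa_sZ_s$ is a normalised element of $\mathcal D$. The last two coordinates of $y_\omega$ give
$$\sum_sa_s\langle s,x\rangle=0,\qquad\sum_sa_sR_s=\operatorname{Av}R.$$
Since $0\le X_q\le1$, we have $E[Z_s^1X_q\mid\mathcal G]\ge E[\xi_sX_q\mid\mathcal G]-R_s$. Together with (10), this yields
$$e\ge E[W^1X_q]-\rho_\mu(X_q)\ge\frac\delta{2m}E[v_\omega(\varepsilon q)]-e'.$$
Average over $q$ and use Lemma 8 to get $e+e'\ge\delta/16$. Letting $e'\downarrow e$ and $\delta\uparrow b_m(\mu)$ proves the bound.

**The rate.** By (3) and testing with indicators, $\|\rho_\mu-\rho_\nu\|$ is the uniform distance between the two distortions. If $h\in C^2[0,1]$, interpolation on a uniform grid gives $b_m=O(m^{-2})$.

If $h$ is also not linear, then $h''\le-\kappa<0$ on an interval of some length $L$. A distortion with at most $m$ kinks is affine on a subinterval of length $L/(m+1)$. Hence $b_m\ge\kappa L^2/(16(m+1)^2)$.

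**General law-invariant $\rho$.** By Kusuoka's theorem [Ku], $\rho=\sup_{\mu\in\mathcal M}\rho_\mu$, where $\mathcal M=\{\mu:\rho_\mu\le\rho\}$. This set is weakly compact, because $p\mapsto\mathrm{ES}_p(X)$ is continuous on $[0,1]$.

Fix $\eta>0$ and $\mu\in\mathcal M$. Choose $u>0$ with $h_\mu(u)<h_\mu(0+)+\eta/2$. Weak convergence of measures implies uniform convergence of their distortions on $[u,1]$. By monotonicity, $h_\nu\le h_\mu+\eta$ on all of $[0,1]$ for every $\nu$ near $\mu$.

By compactness, $\rho$ is within $\eta$ of a finite maximum of spectral risk measures. Approximate each of these by one with finite $k$, priced by a system $\mathcal D_i$ of the form (2). The stable system
$$\Big\{\Big(\sum_iZ_i^1,Z_1,\dots,Z_n\Big):Z_i\in\mathcal D_i\Big\}$$
has their maximum as its price. ∎

## 5. Proof of Theorem 3

**Sufficiency.** Let $\mathcal D$ have the form (2). Let $W=\sum a_jZ_j$ and $Z$ be as in (1), for an arbitrary σ-field $\mathcal G$. Then $W\in C$ and $EW=EZ\in C_0$. Modulo $M$, the vector $W$ equals $\sum a_jEZ_j$, which is $\mathcal G$-measurable. Therefore
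$$W\equiv E[W\mid\mathcal G]=E[Z\mid\mathcal G]\equiv EZ\pmod M,$$
and $W\in\mathcal D$.

For necessity we use a standard fact.

**Lemma 9.** *On an atomless space, a closed, convex, law-invariant subset of $L^1(\mathbb R^d)$ is closed under conditional expectation with respect to finite partitions.*

*Proof.* On each cell, construct an i.i.d. sequence with the conditional law of $Z$ on that cell. Gluing over the cells gives copies of $Z$. By the law of large numbers, their averages converge in $L^1$ to the conditional expectation. ∎

**Necessity.** By Lemma 9, the simple elements of $\mathcal D$ are dense in $\mathcal D$. Call a finitely supported law *admissible* if it is the law of an element of $\mathcal D$. Let
$$\Gamma=\{(a,b): a\text{ and }b\text{ are atoms of one admissible law}\},$$
where $a=b$ is allowed. Adding independent copies shows that $\Gamma$ is a convex cone. It is symmetric in $a$ and $b$. Define
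$$S=\{a:(a,a)\in\Gamma\},\qquad C=\overline S,\qquad M=\{a-b:(a,b)\in\Gamma\},$$
and let $C_0$ be the set of constants in $\mathcal D$.

Then $M$ is a subspace, and $C_0\subset C$ are closed convex cones. Every simple element of $\mathcal D$ lies in the right side of (2), and hence so does every element.

For the reverse inclusion, we build laws by repeatedly splitting atoms. A discrete embedding idea of this kind is also used in [KS].

*Step 1: splitting.* Let $(a,b)\in\Gamma$ with $a\ne b$. We claim that in any admissible law, any part of the mass at $(a+b)/2$ may be split equally between $a$ and $b$.

Realise the law by a $\mathcal G$-measurable $Z$, and let $A\in\mathcal G$ carry the mass to be split. Let $Y\in\mathcal D$ be simple, with atoms at $a$ and $b$. Partition $A$ into sets $A_1,\dots,A_n\in\mathcal G$ with
$$P(A_j)\le\min\{P(Y=a),P(Y=b)\}.$$
There is a copy $Y_j$ of $Y$ that equals $a$ on $A_j\cap\{U\le\frac12\}$ and $b$ on $A_j\cap\{U>\frac12\}$. Then
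$$W=1_{A^c}Z+\sum_j1_{A_j}Y_j$$
satisfies $E[W\mid\mathcal G]=Z$. By (1), $W\in\mathcal D$, and $W$ has the required law.

*Step 2: all small splits are available in the relative interior.* Let $v\in M$. Choose $(a,b)\in\Gamma$ with $a-b=2v$, and put $o=(a+b)/2\in S$. Let $z$ range over a compact subset of $\operatorname{ri}C=\operatorname{ri}S$. For all sufficiently small $\delta>0$, uniformly in $z$, we have $z-\delta o\in S$. Hence
$$(z+\delta v,z-\delta v)=(z-\delta o,z-\delta o)+\delta(a,b)\in\Gamma.$$

*Step 3: large splits.* Let $a,b\in\operatorname{ri}C$ with $a-b\in M$. Let $z=\lambda a+(1-\lambda)b$ with $\lambda\in(0,1)$ rational. Take a fine equally spaced grid on the segment $[a,b]$ that contains $a$, $b$ and $z$.

By Steps 1 and 2, any mass at $z$ in an admissible law can be moved by finitely many steps of simple random walk on this grid, absorbed at $a$ and $b$. The resulting laws live on a fixed finite set and converge. They can therefore be realised by an $L^1$-convergent sequence, and their limit is admissible. In the limit, the mass has been split between $a$ and $b$ in the proportions $\lambda$ and $1-\lambda$.

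Now take a finitely supported law with rational weights, with mean $z\in C_0$, and with atoms in $\operatorname{ri}C\cap(z+M)$. It is obtained from the admissible law $\delta_z$ by splitting off one atom at a time from the barycentre of those remaining. So it is admissible.

*Step 4: closure.* Choose an admissible law with an atom in $\operatorname{ri}C$. Its mean $z_0$ lies in $C_0\cap\operatorname{ri}C$.

Let $Z$ belong to the right side of (2). For a finite partition $\mathcal P$ with rational probabilities and for $\eta>0$, Step 3 gives
$$E[Z\mid\mathcal P]+\eta z_0\in\mathcal D.$$
Such vectors approximate $Z$ in $L^1$. Hence $Z\in\mathcal D$. ∎

For $d=1$, the two choices of $M$ give the mean and the essential supremum. The next case is also explicit.

**Corollary 10.** *The price of a closed, law-invariant, stable two-asset system has the form*
$$\pi(X)=\sup\{E[\xi X]:\ E\xi=1,\ \ a\theta\le\xi\le b\theta\text{ for some constant }\theta\in\Theta\},$$
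*where $0\le a\le b\le\infty$ and $\Theta\subset(0,\infty)$ is an interval.*

*Proof.* If the cash coordinate vanishes on $M$, then $\pi$ is the mean. If some $z\in C_0$ with $z^1=1$ lies in $M$, then $\xi z\in\mathcal D$ for every density $\xi$, and $\pi$ is the essential supremum. Both have the stated form.

Otherwise $M$ is the kernel of a linear functional $\theta$ that is independent of $z^1$. It does not vanish on the convex set $\{z\in C_0:z^1=1\}$, so we may take it positive there. Let $\Theta$ be its range on that set. Let $a,b$ be the endpoints of the range of $z^1$ on $C\cap\{\theta=1\}$. Now apply (2). ∎

The choice $a=0$, $b=1/p$, $\Theta=\{1\}$ gives $\mathrm{ES}_p$. The choice $0<a<b<\infty$, $\Theta=(0,\infty)$ gives the coherent expectiles [BKMR].

## 6. Proof of Theorem 4

We need a conditional form of Lyapunov's theorem [DE]. We include a proof by Lindenstrauss's extreme point method [L].

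**Lemma 11.** *For $V\in L^\infty(\mathbb R^d)$ and $p\in[0,1]$, there is an event $B$ with $E[V1_B\mid\mathcal G]=pE[V\mid\mathcal G]$.*

*Proof.* The set of $f$ with $0\le f\le1$ and $E[fV\mid\mathcal G]=pE[V\mid\mathcal G]$ is nonempty, convex and weak\* compact. Let $f$ be an extreme point, and suppose $A=\{\eta<f<1-\eta\}$ has positive probability for some $\eta>0$.

Choose a $\mathcal G$-measurable unit vector $c\in\mathbb R^{d+1}$ with $\sum_{j=0}^dc_jE[1_AU^jV\mid\mathcal G]=0$, where $U^j$ is the $j$th power of $U$. The function $g=1_A\sum_j c_jU^j$ is bounded. It is nonzero almost everywhere on $A$, because $U$ is independent of $c$. Then $f\pm tg$ lies in the set for small $t>0$, a contradiction. So $f$ is an indicator. ∎

Let $\mathcal Q$ be the set of densities dominated by $\rho$. It is closed, convex and law-invariant. Suppose $\rho$ is not the mean. Then $\mathcal Q$ contains a nonconstant density. By Lemma 9 and convexity, it contains $1+\delta\varepsilon$ for some $0<\delta<1$.

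Let $\zeta\in\mathcal Q$ be simple, taking values $\zeta_i$ with probabilities $p_i$. Repeated use of Lemma 11 gives a partition $(B_i)$ with
$$E[V1_{B_i}\mid\mathcal G]=p_iE[V\mid\mathcal G].$$
The first coordinate of $V$ is $1$, so this partition is independent of $\mathcal G$. The copy $\zeta'=\sum\zeta_i1_{B_i}$ belongs to $\mathcal Q$, and
$$E[(1+\delta\varepsilon)\zeta'V\mid\mathcal G]=E[(1+\delta\varepsilon)V\mid\mathcal G].$$
Stability gives $(1+\delta\varepsilon)\zeta'\in\mathcal Q$.

By induction, $\mathcal Q$ contains every random variable distributed as $\xi_n=\prod_{j\le n}(1+\delta\varepsilon_j)$, where the $\varepsilon_j$ are independent fair signs. Since $E\log(1+\delta\varepsilon)<0$, we have $\xi_n\to0$ in probability.

Let $P(A)>0$ and $\eta>0$. For large $n$, some copy of $\xi_n$ is at most $\eta$ outside $A$. Hence $\rho(1_A)\ge1-\eta$. So $\rho(1_A)=1$ for every non-null event $A$, and coherence gives $\rho=\operatorname{ess\,sup}$. ∎

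## 7. A remaining question

The lower bounds in Theorems 1 and 2 assume no symmetry of the system. Theorem 3 assumes that the whole multi-asset system is law-invariant, which is the direct analogue of the hypothesis in [KS]. Suppose a law-invariant risk measure is the price of some stable system with finitely many assets. Is it also the price of a law-invariant one? Theorem 1 shows that the answer is yes for spectral risk measures, with the same number of assets. I do not know the answer in general.
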